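\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\EE{{\mathbb E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\wM{\widetilde{\mathcal M}}
\newcommand\vp{\varphi}
\newcommand\av[1]{\langle #1\rangle_\theta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dis}{dis}

\begin{document}

\title[A short proof of the moment classification]
{A short proof of the moment classification of infinite energy solutions to the homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morimoto, Wang and Yang identified the Fourier image of the probability measures with a finite moment of order $\alpha\in(0,2)$, and solved the non-cutoff Boltzmann equation for Maxwellian molecules in this class. We give a short, self-contained proof of these theorems, including their continuity and stability estimates. It rests on a pointwise bound for the collision operator that involves only the modulus of the characteristic function, and on comparing a solution with its own initial datum.
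\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem for the spatially homogeneous Boltzmann equation with a cross section of Maxwellian type,
\begin{equation}\label{bol}
\partial_t f=\int_{\RR^3}\int_{\bS^2}b(\cos\theta)\{f(v')f(v_*')-f(v)f(v_*)\}\,d\sigma\,dv_*,\qquad f|_{t=0}=F_0 .
\end{equation}
Here $F_0$ is a probability measure on $\RR^3$, $\theta$ is the angle between $\sigma$ and $v-v_*$, and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=v+v_*-v'.
\]
The kernel $b\ge0$ is not almost everywhere zero and, after the usual symmetrization, is supported in $0<\theta\le\pi/2$. Throughout the paper we write
\[
c=\cos\frac\theta2,\qquad s=\sin\frac\theta2,\qquad d\nu(\theta)=2\pi b(\cos\theta)\sin\theta\,d\theta ,
\]
and we assume that
\begin{equation}\label{sing}
\int s^{\alpha_0}\,d\nu<\infty\quad\text{for some }\alpha_0\in(0,2).
\end{equation}

Put $m_\alpha(F)=\int|v|^\alpha dF$. Let $P_\alpha$ consist of the probability measures with $m_\alpha(F)<\infty$ which, in case $\alpha>1$, also have mean zero. Let $\cK$ be the set of all characteristic functions $\vp(\xi)=\cF(F)(\xi)=\int e^{-iv\cdot\xi}dF(v)$. We use the following quantities, which may be infinite:
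\[
\|h\|_\alpha=\sup_{\xi\ne0}\frac{|h(\xi)|}{|\xi|^\alpha},\qquad
\|h\|_{\cM^\alpha}=\int_{\RR^3}\frac{|h(\xi)|}{|\xi|^{3+\alpha}}\,d\xi,\qquad
\|h\|_{\wM^\alpha}=\|\re h\|_{\cM^\alpha}.
\]

Building on the Fourier metrics of \cite{GTW,TV}, Cannone and Karch \cite{CK} solved \eqref{bol} in
\[
\cK^\alpha=\{\vp\in\cK:\ \|1-\vp\|_\alpha<\infty\},
\]
and Morimoto \cite{Mo} extended their result to all kernels satisfying \eqref{sing}. For $\alpha<2$ this space is strictly larger than $\cF(P_\alpha)$. Morimoto, Wang and Yang showed in \cite{MWY1} that the condition $\|1-\vp\|_{\cM^\alpha}<\infty$ describes $\cF(P_\alpha)$ when $\alpha\neq1$. For $\alpha=1$ the imaginary part of $\vp$ can make this integral diverge. To cover all $\alpha\in(0,2)$, they introduced in \cite{MWY2} the space
\[
\wM^\alpha=\{\vp\in\cK:\ \|1-\vp\|_{\wM^\alpha}+\|1-\vp\|_\alpha<\infty\}
\]
with the distance
\[
\dis_{\alpha,\beta,\epsilon}(\vp,\tilde\vp)=\|\vp-\tilde\vp\|_{\wM^\alpha}+\|\vp-\tilde\vp\|_\beta+\|\vp-\tilde\vp\|_\beta^\epsilon .
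\]
Moments of higher order were later characterized in \cite{Cho,CMWY}. The existence theory in \cite{CMWY} is taken from \cite{MWY2}.

Our purpose is to give a simpler proof of the three theorems of \cite{MWY2}, namely Theorems 1.1, 1.5 and 1.8 there. Its corollaries on higher moments and smoothing are not revisited. Apart from basic integration theory, we use only L\'evy's continuity theorem: if characteristic functions converge pointwise to a function continuous at $0$, then the limit lies in $\cK$ and the corresponding measures converge weakly.

The first theorem is the classification.

\begin{theo}\label{class}
Let $0<\beta<\alpha<\gamma\le2$ and $0<\epsilon<1$. Then $(\wM^\alpha,\dis_{\alpha,\beta,\epsilon})$ is a complete metric space, and
\[
\cK^\gamma\subset\wM^\alpha\subset\cK^\alpha\subset\cK^\beta,\qquad \wM^\alpha=\cF(P_\alpha).
\]
If $\cF(F_n)\to\cF(F)$ in this space, then
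\begin{equation}\label{conv}
\int g\,dF_n\to\int g\,dF\quad\text{for all }g\in C(\RR^3)\text{ with }|g(v)|\lesssim1+|v|^\alpha .
\end{equation}
\end{theo}

\begin{proof}
The inclusions hold because $\vp\in\cK^p$ implies $|1-\vp|\lesssim\min\{1,|\xi|^p\}$. For any $\vp=\cF(F)\in\cK$, Tonelli's theorem, a rotation and a dilation give the classical identity (cf.\ \cite{Ka,MWY2})
\begin{equation}\label{mom}
\|1-\vp\|_{\wM^\alpha}=\kappa_\alpha m_\alpha(F),\qquad
\kappa_\alpha=\int\frac{1-\cos\zeta_1}{|\zeta|^{3+\alpha}}\,d\zeta\in(0,\infty).
\end{equation}
We have $|e^{-ix}-1|\le2|x|^\alpha$ if $\alpha\le1$, and $|e^{-ix}-1+ix|\le2|x|^\alpha$ if $\alpha>1$. Hence
\begin{equation}\label{sup}
\|1-\vp\|_\alpha\le2m_\alpha(F)\quad\text{for }F\in P_\alpha,
\end{equation}
and so $\cF(P_\alpha)\subset\wM^\alpha$. Conversely, if $\vp\in\wM^\alpha$, then $m_\alpha(F)<\infty$ by \eqref{mom}. When $\alpha>1$ we also have $1-\vp=o(|\xi|)$ at the origin, so that $\int v\,dF=i\nabla\vp(0)=0$.

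Next let $\vp_n=\cF(F_n)\in\wM^\alpha$ and $\vp=\cF(F)\in\cK$ satisfy $\dis_{\alpha,\beta,\epsilon}(\vp_n,\vp)\to0$. Then $F_n\to F$ weakly, and \eqref{mom} gives $m_\alpha(F_n)\to m_\alpha(F)<\infty$. Weak convergence implies $\liminf\int G\,dF_n\ge\int G\,dF$ for continuous $G\ge0$. Taking $G=C(1+|v|^\alpha)\pm g$, with $g$ real and $C$ large, proves \eqref{conv}. If $\alpha>1$, the choice $g=v_j$ shows that $F$ has mean zero. Thus $\vp\in\wM^\alpha$ in all cases.

Finally, a Cauchy sequence $(\vp_n)$ converges locally uniformly to some $\vp\in\cK$. By Fatou's lemma,
$\dis_{\alpha,\beta,\epsilon}(\vp_n,\vp)\le\liminf_m\dis_{\alpha,\beta,\epsilon}(\vp_n,\vp_m)\to0$,
and the preceding paragraph gives $\vp\in\wM^\alpha$.
\end{proof}

We turn to the equation. Let $\av{\cdot}$ denote the mean over the circle of those $\sigma$ which make the angle $\theta$ with the relevant axis. The axis is $v-v_*$ in velocity space and $\xi$ in Fourier space. Singular integrals over $\bS^2$ are understood with this mean taken first, which agrees with the usual principal value. A \emph{measure valued solution} of \eqref{bol} is a family $(F_t)$ such that, for all $g\in C_b^2(\RR^3)$,
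\begin{equation}\label{weak}
\int g\,dF_t=\int g\,dF_0+\int_0^t\!\iiint\av{g(v')-g(v)}\,d\nu\,dF_\tau(v)\,dF_\tau(v_*)\,d\tau .
\end{equation}

\begin{theo}\label{measure}
Assume \eqref{sing} and let $\alpha_0\le\alpha<2$. For every $F_0\in P_\alpha$, problem \eqref{bol} has exactly one measure valued solution in $C([0,\infty),P_\alpha)$, continuity being meant in the sense of \eqref{conv}.
\end{theo}

With $\xi^\pm=(\xi\pm|\xi|\sigma)/2$, Bobylev's form \cite{Bo} of the problem is
\begin{equation}\label{four}
\partial_t\vp=\cQ(\vp):=\int q_\theta(\vp)\,d\nu,\qquad \vp(0)=\vp_0,
\end{equation}
where
\[
q_\theta(\vp)(\xi)=\av{\vp(\xi^+)\vp(\xi^-)}-\vp(\xi).
\]
A \emph{classical solution} is continuous in $(t,\xi)$, of class $C^1$ in $t$, and satisfies \eqref{four} pointwise. For $\alpha_0\le p<2$ put
\[
\lambda_p=\int(c^p+s^p-1)\,d\nu,\qquad \Lambda_p=4\int s^p\,d\nu .
\]
Both are finite and positive, since $0<c^p+s^p-1\le s^p$. \emph{From now on $N_p$ stands for either of the two norms $\|\cdot\|_p$ and $\|\cdot\|_{\cM^p}$.} They will be treated together.

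\begin{theo}\label{fourier}
Assume \eqref{sing} and let $\alpha_0\le\alpha<2$. For every $\vp_0\in\wM^\alpha$, problem \eqref{four} has exactly one classical solution $\vp\in C([0,\infty),\wM^\alpha)$. If $\tilde\vp$ is the solution with datum $\tilde\vp_0\in\wM^\alpha$, then for $p\in[\alpha_0,\alpha]$ and $t,t'\ge0$,
\begin{align}
N_p(\vp(t)-\vp(t'))&\le\Lambda_p\,|t-t'|\,e^{\lambda_p\max\{t,t'\}}N_p(1-\re\vp_0),\label{lip}\\
N_p(\vp(t)-\tilde\vp(t))&\le e^{\lambda_pt}N_p(\vp_0-\tilde\vp_0).\label{stab}
\end{align}
If moreover $\max\{\alpha_0,\alpha/2\}<\beta<\alpha$ and $0<\epsilon\le1-\alpha_0/\beta$, then
\begin{equation}\label{real}
\begin{split}
\|\vp(t)-\tilde\vp(t)\|_{\wM^\alpha}\le{}& e^{\lambda_\alpha t}\|\vp_0-\tilde\vp_0\|_{\wM^\alpha}\\
&+C\,\frac{e^{2\lambda_\beta t}-e^{\lambda_\alpha t}}{2\lambda_\beta-\lambda_\alpha}\,A
+C\,\frac{e^{\lambda_\beta t}-e^{\lambda_\alpha t}}{\lambda_\beta-\lambda_\alpha}\,B,
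\end{split}
\end{equation}
where $C$ depends only on $b,\alpha_0,\alpha,\beta$, and
\begin{align*}
A&=\max\{\|1-\vp_0\|_\beta,\|1-\tilde\vp_0\|_\beta\}\,\|\vp_0-\tilde\vp_0\|_\beta,\\
B&=\|\vp_0-\tilde\vp_0\|_\beta+\|1-\tilde\vp_0\|_\beta^{1-\epsilon}\|\vp_0-\tilde\vp_0\|_\beta^\epsilon .
\end{align*}
\end{theo}

\begin{rema}
The two time continuity estimates of \cite[Theorem 1.8]{MWY2} follow from \eqref{lip} with the norms $\|\cdot\|_\beta$ and $\|\cdot\|_{\cM^\alpha}$. Its two stability estimates are \eqref{stab} with $\|\cdot\|_\alpha$, and \eqref{real}. We obtain slightly more: \eqref{lip} controls the imaginary part as well, even for $\alpha=1$, and the endpoint $\alpha=\alpha_0$ is allowed. For $\alpha\ne1$, both features are already present in \cite{MWY1}.
\end{rema}

The proof in \cite{MWY2} estimates the distance from $\vp(t)$ to the constant $1$, and therefore has to separate real and imaginary parts throughout. It runs a contraction argument in the three-term distance, continues the solution over time steps of decreasing length, removes the cutoff by compactness, and proves continuity in time separately. It also relies on the theory of \cite{CK,Mo} and on several estimates from \cite{MWY1}.

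We estimate the distance from $\vp(t)$ to $\vp_0$ instead. Lemma \ref{graze} shows that the whole complex function $\cQ(\vp_0)$ is controlled by $1-\re\vp_0$. The divergent integral at $\alpha=1$ therefore never enters, and one comparison lemma gives the propagation of the moment, the continuity in time, the removal of the cutoff and the uniqueness. Imaginary parts and the parameters $\beta,\epsilon$ enter the estimates only in the proof of \eqref{real}, on which nothing else depends.

Several ingredients are due to others. Lemma \ref{graze} combines the reflection in the azimuth used in \cite[Lemma 2.2]{Mo} with the covariance inequality used in \cite[Lemma 3.8]{CK}. Its closest predecessor is \cite[Lemma 3.4]{MWY1}, which has $\|1-\vp\|_{\cM^\alpha}$ on the right hand side. We are not aware of an earlier version that involves only $|\vp|$. Lemma \ref{compare} is a form of the comparison principle of Bobylev, Cercignani and Gamba \cite{BCG}; see also \cite{BNV,Ke}. Treating grazing collisions as an error term comes from the uniqueness proofs in \cite{TV,CK}. Comparing a solution with its datum and with its time shifts is a standard device for nonlinear semigroups. The cutoff solutions are Wild sums \cite{Wi}. Finally, the product estimate behind \eqref{real} is that of \cite[Lemma 2.1]{MWY2}, and the proof of Theorem \ref{class} above is a shortened form of the arguments in \cite{MWY2,CMWY}.

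Theorems \ref{fourier} and \ref{measure} are proved in the next section.

\section{Proof of Theorem \ref{fourier}}

For fixed $\xi$ and $\theta$ we can write
\[
\xi^+=c^2\xi+\eta,\qquad \xi^-=s^2\xi-\eta,
\]
where $\eta$ runs uniformly over the circle $\{\eta\perp\xi,\ |\eta|=cs|\xi|\}$. In particular $|\xi^+|=c|\xi|$ and $|\xi^-|=s|\xi|$.

Both norms $N_p$ are monotone in $|h|$. They satisfy Minkowski's integral inequality, Fatou's lemma, and $N_p(|hk|^{1/2})\le N_p(h)^{1/2}N_p(k)^{1/2}$. Moreover, if $\zeta$ is one of $\xi^\pm$, $\eta$, $c^2\xi$, $s^2\xi$, and $r=|\zeta|/|\xi|$, then
\begin{equation}\label{scale}
N_p\big(\av{|h(\zeta)|}\big)\le r^pN_p(h).
\end{equation}
This is clear for the supremum norm. For the integral norm, let $\xi$ be uniformly distributed on the sphere of radius $\rho$. The law of $\zeta$ is then rotation invariant, hence uniform on the sphere of radius $r\rho$. Integration against $\rho^{-1-p}d\rho$ gives \eqref{scale}.

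The following is the key estimate.

\begin{lemm}\label{graze}
Let $\vp\in\cK$ and $D=1-|\vp|^2$. Then
\begin{equation}\label{point}
|q_\theta(\vp)(\xi)|\le\av{D(\eta)}+\sqrt{D(c^2\xi)\,D(s^2\xi)} .
\end{equation}
Consequently,
\begin{equation}\label{qbound}
N_p(q_\theta(\vp))\le4s^pN_p(1-\re\vp).
\end{equation}
\end{lemm}

\begin{proof}
Let $V,V_*$ be independent random vectors with characteristic function $\vp$. Since $\eta$ and $-\eta$ are equally distributed,
\[
\av{\vp(\xi^+)\vp(\xi^-)}=\EE\Big[e^{-i\xi\cdot(c^2V+s^2V_*)}\av{\cos(\eta\cdot(V-V_*))}\Big].
\]
Replacing the cosine by $1$ turns the right hand side into $\vp(c^2\xi)\vp(s^2\xi)$, with an error of modulus at most
\[
\av{\EE[1-\cos(\eta\cdot(V-V_*))]}=\av{D(\eta)}.
\]
Put $X=e^{-ic^2\xi\cdot V}$ and $Y=e^{-is^2\xi\cdot V}$. Then
\[
\vp(\xi)-\vp(c^2\xi)\vp(s^2\xi)=\EE[(X-\EE X)(Y-\EE Y)],
\]
and $X,Y$ have variances $D(c^2\xi)$ and $D(s^2\xi)$. The Cauchy--Schwarz inequality now gives \eqref{point}. By \eqref{scale}, each term on the right of \eqref{point} has norm at most $(cs)^pN_p(D)$. Since $0\le D\le1-(\re\vp)^2\le2(1-\re\vp)$, we obtain \eqref{qbound}.
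\end{proof}

Define $\nu_n$ and $\cQ_n$ as $\nu$ and $\cQ$, with $b$ replaced by $\min\{b,n\}$. Let $\mu_n\in(0,\infty)$ be the mass of $\nu_n$.

\begin{lemm}\label{compare}
Let $\vp,\psi$ be continuous on $[0,T]\times\RR^3$ and $C^1$ in $t$, with $|\vp|,|\psi|\le1$. Suppose that $h=\vp-\psi$ satisfies
\[
\partial_th=\cQ_n(\vp)-\cQ_n(\psi)+R,\qquad N_p(R(t))\le\omega(t),
\]
where $\omega$ is continuous and $\alpha_0\le p<2$. Then
\[
N_p(h(t))\le e^{\lambda_pt}N_p(h(0))+\int_0^te^{\lambda_p(t-\tau)}\omega(\tau)\,d\tau .
\]
\end{lemm}

\begin{proof}
The linear operator $Lk=\int\av{k(\xi^+)+k(\xi^-)}\,d\nu_n$ is positive, and $L1=2\mu_n$. By \eqref{scale},
\[
N_p(Lk)\le N_p(k)\int(c^p+s^p)\,d\nu_n\le(\mu_n+\lambda_p)N_p(k).
\]
Since $|\vp(\xi^+)\vp(\xi^-)-\psi(\xi^+)\psi(\xi^-)|\le|h(\xi^+)|+|h(\xi^-)|$, the function $y=e^{\mu_nt}|h|$ satisfies, pointwise in $\xi$,
\[
y(t)\le|h(0)|+\int_0^t\big(Ly(\tau)+e^{\mu_n\tau}|R(\tau)|\big)\,d\tau .
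\]
Iterate this inequality. After $j$ steps, the term that still contains $y$ is at most $2e^{\mu_nt}(2\mu_nt)^j/j!$, which tends to $0$. Therefore
\[
y(t)\le\sum_{j\ge0}\Big(\frac{t^j}{j!}L^j|h(0)|+\int_0^t\frac{(t-\tau)^j}{j!}\,e^{\mu_n\tau}L^j|R(\tau)|\,d\tau\Big).
\]
Apply $N_p$, sum the exponential series and divide by $e^{\mu_nt}$.
\end{proof}

Note that $N_p(h(t))$ is not assumed to be finite beforehand.

\subsection{Existence with cutoff}
Bobylev's identity states that
\begin{equation}\label{boby}
\av{e^{-i(\xi^+\cdot v+\xi^-\cdot v_*)}}=\av{e^{-i\xi\cdot v'}}.
\end{equation}
Indeed, with $z=v-v_*$ we have $v'=c^2v+s^2v_*+cs|z|\mathbf e$, where $\mathbf e\perp z$ is a uniformly distributed unit vector. So both sides equal $e^{-i\xi\cdot(c^2v+s^2v_*)}$ times the mean of $\cos(cs|\xi\times z|\cos\phi)$ over $\phi\in[0,2\pi]$. By \eqref{boby}, the bilinear operator
\[
\cG(\vp,\psi)=\mu_n^{-1}\int\av{\vp(\xi^+)\psi(\xi^-)}\,d\nu_n
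\]
maps $\cK\times\cK$ into $\cK$. Put $x=1-e^{-\mu_nt}$ and
\[
u_0=\vp_0,\qquad u_k=\frac1k\sum_{j=0}^{k-1}\cG(u_j,u_{k-1-j}),\qquad
U=\sum_{k\ge0}x^ku_k,\qquad \vp_n=(1-x)U .
\]
Then $\vp_n(t)$ is a convex combination of the $u_k\in\cK$, so it belongs to $\cK$. The series converges uniformly for bounded $t$, and the recursion says that $\partial_xU=\cG(U,U)$. Hence $\vp_n$ is a classical solution of
\[
\partial_t\vp_n=\mu_n\big(\cG(\vp_n,\vp_n)-\vp_n\big)=\cQ_n(\vp_n),\qquad\vp_n(0)=\vp_0 .
\]

\subsection{Continuity and stability with cutoff}
We prove \eqref{lip}--\eqref{real} for $\vp_n$ and the solution $\tilde\vp_n$ built from $\tilde\vp_0$. Estimate \eqref{stab} is Lemma \ref{compare} with $R=0$. Comparison with the constant solution $1$ gives in the same way
\begin{equation}\label{apriori}
\|1-\vp_n(t)\|_p\le e^{\lambda_pt}\|1-\vp_0\|_p .
\end{equation}

Next compare $\vp_n$ with the time independent function $\psi=\vp_0$. Here $R=\cQ_n(\vp_0)$, and $N_p(R)\le\Lambda_pN_p(1-\re\vp_0)$ by \eqref{qbound}. Thus
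\[
N_p(\vp_n(\tau)-\vp_0)\le\Lambda_p\,\tau e^{\lambda_p\tau}N_p(1-\re\vp_0).
\]
Comparing the two solutions $\vp_n(\cdot+\tau)$ and $\vp_n$ gives
\[
N_p(\vp_n(t+\tau)-\vp_n(t))\le e^{\lambda_pt}N_p(\vp_n(\tau)-\vp_0),
\]
and \eqref{lip} follows.

For \eqref{real}, compare $\re\vp_n$ with $\re\tilde\vp_n$. Write $w^\pm=\im\vp_n(t,\xi^\pm)$ and $\tilde w^\pm=\im\tilde\vp_n(t,\xi^\pm)$. The error term is
\[
R=-\int\av{w^+(w^--\tilde w^-)+\tilde w^-(w^+-\tilde w^+)}\,d\nu_n .
\]
Let $\rho=e^{\lambda_\beta t}|\xi|^\beta$, $a=\|1-\vp_0\|_\beta$, $\tilde a=\|1-\tilde\vp_0\|_\beta$ and $d=\|\vp_0-\tilde\vp_0\|_\beta$. By \eqref{apriori} and \eqref{stab} with $p=\beta$,
\begin{align*}
|w^+|&\le\min\{1,a\rho\},&|w^--\tilde w^-|&\le s^\beta d\rho,\\
|\tilde w^-|&\le\min\{1,s^\beta\tilde a\rho\},&|w^+-\tilde w^+|&\le\min\{2,d\rho\}.
\end{align*}
Hence the integrand of $R$ is bounded by $2s^\beta A\rho^2$. It is also bounded by
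\[
s^\beta d\rho+2(s^\beta\tilde a\rho)^{1-\epsilon}(d\rho)^\epsilon\le2s^{\alpha_0}B\rho,
\]
because $\beta(1-\epsilon)\ge\alpha_0$. Use the first bound for $|\xi|\le1$ and the second for $|\xi|>1$. Since $\beta<\alpha<2\beta$, we get
\[
\|R(t)\|_{\cM^\alpha}\le C\big(Ae^{2\lambda_\beta t}+Be^{\lambda_\beta t}\big)
\]
with $C$ independent of $n$. Lemma \ref{compare} now gives \eqref{real}.

\subsection{Removal of the cutoff and uniqueness}\label{remove}
By \eqref{sing}, $\delta_n=\int s^\alpha\,d(\nu-\nu_n)\to0$. Fix $T>0$. Let $\psi$ be either $\vp_m$ with $m\ge n$, or a $\cK$-valued classical solution of \eqref{four}, and suppose that $\|1-\psi(t)\|_\alpha\le M$ on $[0,T]$. By \eqref{qbound},
\begin{equation}\label{major}
|q_\theta(\psi(t))(\xi)|\le4Ms^\alpha|\xi|^\alpha .
\end{equation}
Thus $\partial_t\psi=\cQ_n(\psi)+R$ with $\|R(t)\|_\alpha\le4M\delta_n$, and Lemma \ref{compare} gives
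\begin{equation}\label{cauchy}
\sup_{0\le t\le T}\|\psi(t)-\vp_n(t)\|_\alpha\le4MTe^{\lambda_\alpha T}\delta_n .
\end{equation}

Take first $\psi=\vp_m$. By \eqref{apriori}, $M$ can be chosen independently of $m$. So $\vp_n$ converges, locally uniformly in $(t,\xi)$, to a continuous function $\vp$ with $\vp(t)\in\cK$. By Fatou's lemma, \eqref{lip}--\eqref{real} and \eqref{apriori} pass to the limit. Dominated convergence, with the majorant \eqref{major}, turns $\vp_n(t)=\vp_0+\int_0^t\cQ_n(\vp_n)\,d\tau$ into
\[
\vp(t)=\vp_0+\int_0^t\cQ(\vp)\,d\tau ,
\]
and also shows that $\cQ(\vp)$ is continuous in $(t,\xi)$. Hence $\vp$ is a classical solution.

By \eqref{lip} with $p=\alpha$, the function $\vp(t)-\vp_0$ is finite and continuous in $t$ in both norms $N_\alpha$. Therefore $\vp(t)\in\wM^\alpha$. Since $\|h\|_\beta\le2\|h\|_\alpha^{\beta/\alpha}$ when $|h|\le2$, the solution is continuous for every distance $\dis_{\alpha,\beta,\epsilon}$.

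Now let $\psi$ be any classical solution of \eqref{four} with values in $\cF(P_\alpha)$ whose moment of order $\alpha$ is locally bounded in time. By \eqref{sup}, estimate \eqref{cauchy} applies, so $\psi=\lim\vp_n=\vp$. By \eqref{mom}, this covers every classical solution in $C([0,\infty),\wM^\alpha)$. Theorem \ref{fourier} is proved. \qed

\subsection{Proof of Theorem \ref{measure}}
We check that \eqref{weak} and \eqref{four} are equivalent for families in $C([0,\infty),P_\alpha)$. With $z=v-v_*$, the vector $v'-v$ has length $s|z|$ and mean $-s^2z$. Taylor's formula therefore gives
\begin{equation}\label{taylor}
|\av{g(v')-g(v)}|\lesssim\|g\|_{C_b^2}\min\{1,s^2(1+|z|)^2\}\le\|g\|_{C_b^2}\,s^\alpha(1+|z|)^\alpha ,
\end{equation}
so the integral in \eqref{weak} converges absolutely.

By \eqref{boby}, equation \eqref{weak} for $g=e^{-i\xi\cdot v}$ is the time integrated form of \eqref{four}. Its integrand is continuous by \eqref{major}, so a measure valued solution yields a classical solution. Conversely, suppose that \eqref{weak} holds for these exponentials. By Fourier inversion and \eqref{taylor}, it holds for $g\in C_c^\infty$. Every $g\in C_b^2$ is a pointwise limit of such functions with bounded $C_b^2$ norms, so dominated convergence gives \eqref{weak} in general.

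Given $F_0\in P_\alpha$, let $\vp$ be the solution of Theorem \ref{fourier} with $\vp_0=\cF(F_0)$. By Theorem \ref{class}, $F_t=\cF^{-1}(\vp(t))$ belongs to $C([0,\infty),P_\alpha)$, and by the above it solves \eqref{bol}. Any other solution in this class has a locally bounded moment of order $\alpha$, so it coincides with $F_t$ by Subsection \ref{remove}. \qed

\end{document}
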